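\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\hat{X}}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\card}[1]{|\mathcal{#1}|}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathrm{TV}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\J}{\mathbf{J}}

\begin{document}
\sloppy

\title{Secure Coordination with a Two-Sided Helper:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Satpathy and Cuff determined the rate-payoff region for secure source coding with a public two-sided helper and an adversary who sees the past of the source. We give a short, self-contained proof of their theorem that needs no soft-covering lemma. The code consists of rejection sampling and a one-time pad. Secrecy follows by counting bits: the unencrypted messages are barely long enough to describe two auxiliary sequences, so they reveal almost nothing else. The proof also gives smaller cardinality bounds and shows that deterministic encoders suffice, which the original paper left open.
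\end{abstract}

\section{Introduction}

Partial secrecy can be measured by the distortion that a cipher forces on an eavesdropper \cite{yam}. Cuff \cite{cuff1,cuff2} and Schieler and Cuff \cite{sc} developed this idea for an eavesdropper who also learns the past, so that the problem becomes a repeated zero-sum game. Helpers were studied under equivocation criteria in \cite{tandon,kitti}. Satpathy and Cuff \cite{sat} brought a public two-sided helper into the game and found the optimal tradeoff between rates and payoff.

The only achievability argument for their theorem that we know of is the sketch in \cite{sat}, which builds on \cite{sc}. It derives likelihood encoders from two different idealized distributions and reconciles them by soft covering \cite{dcs}. A further soft-covering lemma \cite[Lemma 4]{sc} then shows that the key makes the source look memoryless to an adversary who knows all the codebooks.

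Two observations let us do without these steps. First, the lengths of the unencrypted messages already limit how well the adversary can predict the source. This takes one use of the chain rule, and the helper only adds a term to a sum. Second, the encrypted part of the message can use a \emph{secret} codebook. Nothing that the adversary sees depends on it, so it can be reused indefinitely at a vanishing key rate. We therefore never analyze the distribution induced by a fixed codebook. Apart from basic properties of entropy, the proof of the theorem uses only the weak law of large numbers, Pinsker's inequality and Carath\'eodory's theorem.

The individual tools are known. The split into a clear part and a padded part appears, for lossless coding, in \cite{cuff1}. Controlling a player's beliefs through entropy is a method from repeated games \cite{gv}; closest to our use is that of Le Treust and Tomala \cite{lt} in Bayesian persuasion. Schieler et al.\ \cite{sscp} combine the chain rule with Pinsker's inequality under causal disclosure, to show that a weakly secret channel code is enough. Our Lemma~\ref{lem:sample} is a form of the channel simulation theorem \cite{bsst,winter}, and rejection sampling was used for channel simulation in \cite{hjmr}. The small cost of the secret codebook is akin to local channel synthesis \cite{dcs}. Our converse follows \cite{sat}. What we contribute is the achievability argument assembled from these tools.

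Sections II and III state the problem and the theorem, and Sections IV--VI prove it. Section VII treats the supplementary claims that accompany the theorem in \cite{sat}, one of which needs a correction.

\section{Preliminaries and Problem Definition}

\subsection{Notation}

Alphabets are finite and logarithms are binary. We write $X-Y-Z$ for a Markov chain, $Q^n$ for a product distribution, $[x]$ for $\{1,\ldots,\lfloor x\rfloor\}$, and $\tv{P-Q}=\sum_x\max\{P(x)-Q(x),0\}$. Two laws are \emph{close} if this distance tends to zero as $n\to\infty$. The time index $T$ is uniform on $[n]$ and independent of everything else.

\subsection{Problem-Specific Definitions}

The triples $S_i=(X_i,Y_i,D_i)$ are iid with law $P_{XYD}$. Alice observes $X^n$, the helper Helen observes $Y^n$, and $D^n$ is revealed causally to the adversary Eve. Alice and Bob share a key $K$, uniform on $[2^{nR_0}]$ and independent of $S^n$.

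\begin{definition}
In an $(n,R_H,R,R_0)$ code, Helen maps $Y^n$ to $M_H\in[2^{nR_H}]$, Alice maps $(X^n,M_H,K)$ to $M\in[2^{nR}]$, and Bob maps $(M_H,M,K)$ to $\X^n$. Each map may use local randomness.
\end{definition}

Eve knows the code. At time $i$ she chooses $Z_i$ from $(M_H,M,D^{i-1})$, trying to minimize a payoff $\pi(X_i,\X_i,Z_i)$.\footnote{The displayed criterion in \cite{sat} omits $M_H$ from Eve's strategy. The text, figure and converse there include it, as we do.} After an affine rescaling, $0\le\pi\le1$. Define the \emph{value} against an adversary who knows $G$ by
\[
\nu(X,\X|G)=\min_{z(\cdot)}\E\,\pi(X,\X,z(G)).
\]
Randomizing does not help Eve, so the worst-case expected average payoff of a code is
\begin{equation}
\nu(X_T,\X_T|M_H,M,D^{T-1},T).\label{eq:payoff}
\end{equation}

\begin{definition}
A tuple $(R_H,R,R_0,\Pi)$ is achievable if \eqref{eq:payoff} has limit inferior at least $\Pi$ along some sequence of $(n,R_H,R,R_0)$ codes. We denote the closure of the set of such tuples by $\Rcal$.
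\end{definition}

\section{Main Result}

Call a distribution $Q$ \emph{admissible} if
\begin{equation}
Q=P_{XYD}\,Q_{W|Y}\,Q_{UV|XW}\,Q_{\X|UVW}.\label{eq:fact}
\end{equation}
This factorization expresses the chains $W-Y-XD$ and $DY-XW-UVW-\X$. Let $\Scal$ consist of the tuples with
\begin{align}
R_H&\ge I(Y;W), & R&\ge I(X;UV|W),\nonumber\\
R_0&\ge I(D;V|UW), & \Pi&\le\nu(X,\X|U,W)\label{eq:region}
\end{align}
for some admissible $Q$ such that $\card{W}\le\card{X}\card{Y}+6$, $\card{U}\le\card{X}\card{Y}\card{W}+4$ and $\card{V}\le\card{X}\card{Y}\card{W}\card{U}|\hat{\mathcal X}|+2$. These distributions form a compact set, on which the bounds are continuous. Hence $\Scal$ is closed.

\begin{theorem}\label{thm}
If $X$ is a function of $D$, then $\Rcal=\Scal$.
\end{theorem}

Theorem 1 of \cite{sat} is the case $D=(X,D_x)$ with $P_{D_x|X}$ arbitrary. The proof below also shows that
\begin{itemize}
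\item one may take $V=\X$, $\card{W}\le\card{Y}+4$ and $\card{U}\le\card{X}+3$;
\item $\Rcal$ is the same if no party has local randomness.
\end{itemize}

\section{Observations}

\subsection{Two Identities}

Write $S=(X,Y,D)$. By \eqref{eq:fact},
\begin{equation}
I(Y;W)+I(X;U|W)=I(S;UW).\label{eq:public}
\end{equation}
Thus the cost of describing $W$ and then $U$ equals the information that they carry about the whole source. Also $I(S;V|UW)=I(X;V|UW)$. When $X$ is a function of $D$, the term $I(D;V|UW)$ lies between these two, so
\begin{equation}
I(D;V|UW)=I(X;V|UW).\label{eq:private}
\end{equation}
The key is therefore just long enough to pad a description of $V$.

\subsection{The Value of Information}

\begin{lemma}\label{lem:value}
(a) The value $\nu(X,\X|G)$ is $1$-Lipschitz in the law of $(X,\X,G)$ with respect to total variation.

(b) If $G_0$ is a function of $G$, then
\[
0\le\nu(X,\X|G_0)-\nu(X,\X|G)\le\sqrt{I(X\X;G|G_0)}.
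\]
\end{lemma}

\begin{proof}
The value is a minimum of expectations of $[0,1]$-valued functions, which gives (a). The lower bound in (b) holds because Eve can ignore information. Under the law $P_GP_{X\X|G_0}$, the value given $G$ is $\nu(X,\X|G_0)$. The divergence of the true law from this one is $I(X\X;G|G_0)$. By Pinsker's inequality their distance is at most its square root, and (a) applies.
\end{proof}

\section{Converse}

Consider any code, and let $\Pi$ be at most its payoff. Since $\Scal$ is closed, it is enough to show that $(R_H,R,R_0,\Pi)\in\Scal$.

\subsection{Bounds}

Set $W=(M_H,D^{T-1},T)$, $U=M$ and $V=K$, and drop the subscript from $X_T,Y_T,D_T,\X_T$. The source is iid and $K$ is independent of $(D^n,M_H)$, so the chain rule gives
\begin{align*}
nR_H&\ge I(Y^nD^n;M_H)\\
&=\textstyle\sum_i I(Y_iD_i;M_H,Y^{i-1},D^{i-1})\ge nI(Y;W),\\
nR&\ge I(D^n;M|M_H,K)\\
&=I(D^n;M,K|M_H)=nI(D;UV|W),\\
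nR_0&\ge I(D^n;K|M,M_H)=nI(D;V|UW).
\end{align*}
Now $X$ is a function of $D$, and $X-UVW-\X$ because $(U,V,W)$ contains all of Bob's inputs. Data processing and \eqref{eq:payoff} yield
\begin{align}
R_H&\ge I(Y;W), & R&\ge I(X;U\X|W),\nonumber\\
R_0&\ge I(X;\X|UW), & \Pi&\le\nu(X,\X|U,W).\label{eq:reduced}
\end{align}

\subsection{Pruning}

Given $Y_i$, the pair $(X_i,D_i)$ is independent of $(M_H,D^{i-1})$, so $W-Y-XD$. The bounds \eqref{eq:reduced} involve only the laws of $(Y,W)$ and $(X,W,U,\X)$. Both are preserved when the joint law is replaced by
\begin{equation}
P_{XYD}\,Q_{W|Y}\,Q_{U\X|XW},\label{eq:pruned}
\end{equation}
where the two channels are those induced by the code. This law is admissible with $V=\X$, and by \eqref{eq:private} the bounds \eqref{eq:reduced} are then exactly \eqref{eq:region}.

\subsection{Cardinality}

By Carath\'eodory's theorem, a system of $k$ linear equations with a nonnegative solution has one with at most $k$ nonzero entries.

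First reweight $W$, keeping all laws given $W$ fixed. Preserve $P_Y$, $H(Y|W)$ and the last three right-hand sides of \eqref{eq:reduced}. These are $\card{Y}+4$ linear equations, and they imply normalization. The form \eqref{eq:pruned} survives because the channel from $Y$ to $(X,D)$ is the same for every $w$.

Next, conditionally on each $W=w$, reweight $U$ with $Q_{X\X|UW}$ fixed. Preserve the law of $X$, $H(X|U)$, $H(X|U\X)$ and $\nu(X,\X|U)$. These are $\card{X}+3$ equations. Relabel the surviving values of $U$ separately for each $w$, and put the resulting channel $Q_{U\X|XW}$ into \eqref{eq:pruned}. The bounds \eqref{eq:reduced} are unchanged, and all alphabets are within the limits that define $\Scal$. Thus $\Rcal\subseteq\Scal$.

\section{Achievability}

\subsection{Rejection Sampler}

Fix a distribution $Q_{AFB}$. A \emph{sampler} of rate $r$ has a seed $C$, which is a finite string of fair bits, and two deterministic maps. The encoder maps $(A^n,F^n,C)$ to an index $J$ of $\lfloor nr\rfloor$ bits. The decoder maps $(J,F^n,C)$ to $B^n$. We write $a,f,b$ for sequences of length $n$, and $\Lambda(b|a,f)$ for the law of the output averaged over the seed.

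\begin{lemma}\label{lem:sample}
If $r>I(A;B|F)$, there are samplers of rate $r$ for which
\[
\delta(a,f)=\tv{\Lambda(\cdot|a,f)-Q^n(\cdot|a,f)}
\]
tends to zero in mean under $Q^n_{AF}$.
\end{lemma}

\begin{proof}
Put $N=2^{\lfloor nr\rfloor}$, $\lambda=N/n$ and $\rho=Q^n(b|a,f)/Q^n(b|f)$. Take $n$ large enough that $\lambda\ge1$, and for now allow any random seed. For each $f$, the seed lists $N$ independent candidates drawn from $Q^n(\cdot|f)$. Using coins that are also in the seed, the encoder accepts each candidate independently with probability $(\rho/\lambda)\one\{\rho\le\lambda\}$. It sends the position of the first accepted candidate, or the first position if there is none. The decoder outputs that candidate.

Fix $(a,f)$ of positive probability, and let $q(b)=Q^n(b|a,f)\one\{\rho\le\lambda\}$. A trial draws and accepts $b$ with probability $q(b)/\lambda$, so it rejects with probability at least $1-1/\lambda$. Therefore
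\[
\Lambda(b|a,f)\ge\sum_{j=0}^{N-1}\Bigl(1-\frac1\lambda\Bigr)^j\frac{q(b)}{\lambda}\ge(1-e^{-n})\,q(b).
\]
It follows that $\E\,\delta\le e^{-n}+Q^n(\rho>\lambda)$. This tends to zero, since $\frac1n\log\rho\to I(A;B|F)$ in probability and $\frac1n\log\lambda\to r$.

The seed only selects one of finitely many pairs of maps. Rounding their probabilities to dyadic fractions turns it into a finite string of fair bits, while changing $\delta$ by at most $1/n$.
\end{proof}

Since $0\le\delta\le1$, its mean also vanishes under any input law close to $Q^n_{AF}$. This gives a \emph{replacement rule}. Suppose that the input has such a law, and that the seed is independent of the input and all earlier variables. Then the joint law of these variables and the output is close to the law obtained by putting the memoryless channel $Q^n_{B|AF}$ in place of the sampler.

\subsection{Coding One Block}

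Fix $\eps>0$, a tuple in $\Scal$ and an admissible $Q$ that satisfies \eqref{eq:region}. From now on, variables with no time index have law $Q$. Run three samplers in order, with independent seeds $C_1,C_2,C_3$ and indices $J_1,J_2,J_3$:
\begin{center}
\begin{tabular}{cccccl}
\hline
 & encoder & $A$ & $F$ & $B$ & rate\\
\hline
1 & Helen & $Y$ & none & $W$ & $I(Y;W)+\eps$\\
2 & Alice & $X$ & $W$ & $U$ & $I(X;U|W)+\eps$\\
3 & Alice & $X$ & $UW$ & $V$ & $I(X;V|UW)+\eps$\\
\hline
\end{tabular}
\end{center}
Alice and Bob recover each output from the seeds and indices. Bob then draws $\X^n$ through $Q^n_{\X|UVW}$. By \eqref{eq:fact} and three uses of the replacement rule,
\begin{equation}
\text{the law of }(S^n,W^n,U^n,V^n,\X^n)\text{ is close to }Q^n.\label{eq:close}
\end{equation}
In particular, the law of the $T$th coordinates tends to $Q$.

\subsection{Attaining Secrecy}

Suppose that the third seed and index are hidden from Eve, and give her the first two together with the entire past of the source:
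\[
\Theta=(C_1,C_2,J_1,J_2),\qquad G=(\Theta,S^{T-1},T).
\]
The source is iid and independent of the seeds. By the chain rule and \eqref{eq:public},
\begin{align}
I(S_T;G)=\tfrac1nI(S^n;\Theta)&\le\tfrac1nH(J_1,J_2)\nonumber\\
&\le I(S;UW)+2\eps.\label{eq:count}
\end{align}
But $(U_T,W_T)$ is a function of $G$, and $I(S_T;U_TW_T)\to I(S;UW)$ by \eqref{eq:close}. Subtracting,
\begin{equation}
I(S_T;G|U_TW_T)\le2\eps+o(1).\label{eq:key}
\end{equation}

To include Bob's action, replace the third sampler by its memoryless channel, and call his resulting action $\Xt_T$. By the replacement rule, the laws of $(S_T,\X_T,G)$ and $(S_T,\Xt_T,G)$ are close. Moreover $G-S_TU_TW_T-\Xt_T$, so the bound \eqref{eq:key} holds for $I(X_T\Xt_T;G|U_TW_T)$ as well. Lemma~\ref{lem:value} and \eqref{eq:close} give
\begin{align*}
\nu(X_T,\X_T|G)&\ge\nu(X_T,\Xt_T|G)-o(1)\\
&\ge\nu(X_T,\Xt_T|U_T,W_T)-\sqrt{2\eps}-o(1)\\
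&\ge\nu(X,\X|U,W)-\sqrt{2\eps}-o(1).
\end{align*}
We can thus fix $n$ so that
\begin{equation}
\nu(X_T,\X_T|G)\ge\Pi-2\sqrt\eps.\label{eq:block}
\end{equation}

\subsection{Reusing the Secret Codebook}

Apply this scheme to $m$ consecutive blocks. Each block has fresh public seeds $C_1,C_2$, but all blocks use the \emph{same} $C_3$, which is taken from the key. In each block Helen sends $J_1$. Alice sends $J_2$, and she sends $J_3$ added modulo two to fresh key bits.

The padded indices are jointly uniform and independent of all sources, seeds and actions of Bob. The pairs $(S^n,\Theta)$ of other blocks do not involve $C_3$, so they are independent of the current block. Hence Eve's view in any block consists of a function of that block's $G$ and of variables independent of its $(X_T,\X_T,G)$. By Lemma~\ref{lem:value}(b) and \eqref{eq:block}, the payoff is at least $\Pi-2\sqrt\eps$.

Because Eve knows the public seeds, this payoff is the average of the payoffs of the codes obtained by fixing them. Fix values that do at least as well. Both encoders are now deterministic, and so is Bob if $V=\X$.

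The message rates are at most $R_H+\eps$ and $R+2\eps$. By \eqref{eq:private}, the pads use key at rate at most $R_0+\eps$, and the length of $C_3$ does not grow with $m$. Let $m\to\infty$, playing arbitrarily in any incomplete last block.\footnote{To obtain the $\kappa$ key bits from a key of rate $R_0+2\eps$, reduce it modulo $2^\kappa$. The distance from uniform vanishes, and so does the effect on the payoff.} Then
\[
(R_H+\eps,\;R+2\eps,\;R_0+2\eps,\;\Pi-2\sqrt\eps)
\]
is achievable. Letting $\eps\to0$ gives $\Scal\subseteq\Rcal$ and proves Theorem~\ref{thm}.\hfill$\square$

\section{Extensions}

Three supplementary claims follow the theorem in \cite{sat}. We take them in turn; none was used above.

\subsection{General Disclosure}

The inclusion $\Scal\subseteq\Rcal$ holds for every $P_{D|XY}$, again with deterministic encoders. Section VI used the assumption on $D$ only to pay for the pads. Without it, we stretch a shorter key, as in \cite{rw}.

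We first bound Eve's uncertainty about $J_3$, whose length is $\ell\le n(I(X;V|UW)+\eps)$. The seed $C_3$ is independent of $(S^n,\Theta)$. So for large $n$, by \eqref{eq:close} and \eqref{eq:count},
\begin{align}
&H(J_3|\Theta,C_3,D^n)\ge I(S^n;J_3|\Theta,C_3,D^n)\nonumber\\
&\quad=H(S^n|\Theta)-H(D^n|\Theta)-H(S^n|\Theta,C_3,J_3,D^n)\nonumber\\
&\quad\ge n\bigl[H(S|UW)-2\eps-H(D_T|U_TW_T)\nonumber\\
&\qquad\qquad-H(S_T|D_TU_TV_TW_T)\bigr]\nonumber\\
&\quad\ge n\bigl[I(S;V|DUW)-3\eps\bigr]\nonumber\\
&\quad\ge\ell-n\bigl[I(D;V|UW)+4\eps\bigr].\label{eq:unc}
\end{align}
The last step uses $I(S;V|UW)=I(X;V|UW)$. Fix $n$ satisfying \eqref{eq:block} and \eqref{eq:unc}, and then $m$ so that $C_3$ has at most $mn\eps$ bits. Call the $m$ blocks that share $C_3$ a \emph{frame}.

Run $k$ independent frames, and collect their third indices in a string $\J$ of $L=km\ell$ bits. In place of the padded indices, Alice sends $\Gamma=\J\oplus\phi(K')$. Here $K'$ consists of $\kappa=\lceil kmn(I(D;V|UW)+5\eps)\rceil$ fresh key bits, and $\phi:\{0,1\}^\kappa\to\{0,1\}^L$ is a public, uniformly random function.

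Choose a frame. Let $O$ contain its sources, seeds, indices and Bob's actions, together with $(\Theta,D^n)$ for every block of the other frames. Then
\begin{align}
I(O;\Gamma,\phi)&\le L-H(\Gamma|O,\phi)\nonumber\\
&=\E\log\Bigl[2^{L-\kappa}\sum_tP_{\J|O}(\Gamma\oplus\phi(t)|O)\Bigr]\nonumber\\
&\le\E\log\bigl[1+2^{L-\kappa}P_{\J|O}(\J|O)\bigr].\label{eq:jensen}
\end{align}
Here we applied Jensen's inequality to the terms $t\ne K'$, each of which has conditional mean $2^{-L}$ given $(\J,O,K')$. This is a standard resolvability estimate \cite{hayashi,hk}.

The variable $-\log P_{\J|O}(\J|O)$ is a sum of $k-1$ bounded iid terms, one for each other frame. The blocks of a frame are independent given $C_3$, so each term has mean $h\ge mH(J_3|\Theta,C_3,D^n)$. By \eqref{eq:unc}, $L-\kappa\le k(h-mn\eps)$. Hoeffding's inequality shows that the logarithm in \eqref{eq:jensen} is exponentially small in $k$, outside an event of exponentially small probability. It never exceeds $L+1$. Hence $I(O;\Gamma,\phi)\to0$ as $k\to\infty$, uniformly in the chosen frame.

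At each time in that frame, $O$ determines $(X_i,\X_i)$ and all of Eve's view other than $(\Gamma,\phi)$. By Lemma~\ref{lem:value}(b), seeing $(\Gamma,\phi)$ lowers the payoff by $o(1)$. The key rate is at most $R_0+6\eps+o(1)$. Fix $\phi$ and the public seeds as before, and let $\eps\to0$.

\subsection{Structure of the Auxiliary Variables}

Replacing $V=\X$ by $(U,\X)$ gives $H(U|V)=0$. Alternatively, identify $\mathcal V$ with a cyclic group, let $V'$ be independent and uniform on it, and put $U'=(U,V+V')$. Using $(U',V')$ in place of $(U,V)$ makes the second variable independent of $(X,Y,D,W)$, at the cost of a larger alphabet for the first. Both substitutions preserve admissibility and all four bounds in \eqref{eq:region}.

\subsection{Causal Information at Bob}

Theorem~\ref{thm} remains true if Bob sees $(D^{i-1},Z^{i-1})$, and hence $X^{i-1}$, at time $i$. For the converse, let Eve successively choose deterministic replies that minimize the current expected payoff. Then $Z^{i-1}$ is a function of $(M_H,M,D^{i-1})$. So $(U,V,W)$ still determines all of Bob's inputs, and Section V applies unchanged.

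The corresponding remark in \cite{sat} also lets Bob see $Y^{i-1}$. Read literally, it fails for $D=X$, because Helen's past can serve as a key. Let $Y=(X,E)$ with $X$ and $E$ independent fair bits. Take the payoff, before rescaling, to be $\one\{\hat x=x\}-\one\{z=x\}$. In $\Scal$, the choice $R_0=0$ forces $X-UW-\X$. Eve can then guess $X$ as well as Bob, so $\Pi\le0$. Now let Helen send $X_i\oplus E_{i-1}$ for $2\le i\le n$. From $Y^{i-1}$ Bob recovers $X_i$, which is independent of Eve's view. The payoff tends to $1/2$ with no key at all.

\end{document}
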